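\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SB}{\mathcal{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Def}{\mathsf{D}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\REu}{\mathsf{REu}}
\newcommand{\Bro}{\mathsf{Br\ddot{o}}}
\newcommand{\Inc}{\iota_{\mathrm{Inc}}}
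\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Ent}{Ent}

\title{Small noise expansion and uniqueness for generalized incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baradat and Monsaingeon proved that, on the flat torus, the Br\"odinger problem Gamma-converges to Brenier's model for incompressible fluids as the diffusivity $\nu$ vanishes. We extend this to all compact Riemannian manifolds with boundary and, when the boundary is empty or convex, we compute the next two terms. For every endpoint coupling $\gamma$ with finite entropy $H(\gamma)$, the optimal values satisfy
\[
\V_\nu(\gamma)=\V_0(\gamma)+\tfrac d2\,\nu\log(2\pi\nu)+\tfrac\nu2\big(H(\gamma)+S(\gamma)\big)+o(\nu),
\]
where $S(\gamma)$ is the phase-space Boltzmann entropy of the inviscid flow. The expansion holds in the sense of Gamma-convergence, and no regularity is required of the data or of the pressure. We also prove that for such $\gamma$ Brenier's model has a unique solution, and that this solution conserves its Boltzmann entropy.
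\end{abstract}

\tableofcontents

\section{Introduction}

In Brenier's relaxation $\REu$ of the least action principle for the Euler equations \cite{Bre89,Bre99,AF}, a fluid motion is a probability measure on paths. One minimizes the mean kinetic action among incompressible motions whose endpoints have a given joint law $\gamma$. The Br\"odinger problem $\Bro_\nu$ of Arnaudon, Cruzeiro, L\'eonard and Zambrini \cite{ACLZ} has the same constraints, but the cost is $\nu$ times the entropy relative to the Brownian motion of diffusivity $\nu$. Its time-discrete version is used to compute solutions of $\REu$ \cite{BCN}.

Baradat and Monsaingeon \cite[Thm.~2.2]{BM} proved that $\Bro_\nu$ Gamma-converges to $\REu$ on the flat torus. Their method has since been carried over to Schr\"odinger problems in metric spaces \cite{MTV} and in spaces of couplings \cite{CP}. For the Br\"odinger problem itself, three questions have to our knowledge remained open. The first is the size of the error: the construction of \cite{BM} bounds the optimal value from above, but no quantitative lower bound was known. The second is whether the minimizers converge. Solutions of $\REu$ need not be unique \cite{Bre89,BFS}, so Gamma-convergence only describes cluster points. The third concerns the domain. Even the existence of solutions to $\Bro_\nu$ was known only on homogeneous spaces and their quotients by reflection groups, by Garc\'ia-Zelada and Huguet \cite{GH}.

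Much more is known for entropic optimal transport. The first-order term for the quadratic cost was found in \cite{ADPZ,EMR}, and the second-order term in \cite{CT}. For general costs and finitely many marginals, sharp rates are given in \cite{CPT,NP}, and a first-order Gamma-expansion in \cite{NPPT} when the duality gap and the contact set are regular enough. These results do not apply here. There is a continuum of marginal constraints, and their multiplier, the pressure, is only known to be locally $L^2$ in time with values in $BV$ (see \cite{AF,Bre13}).

\paragraph{Informal presentation of the contents.}
Our first result (Theorem~\ref{thm:zero}) gives existence and Gamma-convergence on any compact manifold with boundary. In place of the translated Brownian bridges of \cite{BM}, we regularize curves of measures by running the heat flow for a variable time. This device comes from \cite[Lem.~4.1]{BM} and \cite{MTV}. We need a form of it that keeps track of the dimension, which we deduce from the Bakry--Ledoux inequality \cite{BL}.

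Our second result (Theorem~\ref{thm:unique}) is that $\REu(\gamma)$ has a unique solution if $\gamma$ has finite entropy. When the fluid is divided into phases according to the initial position, the mean entropy of the phases is convex in time, up to a curvature term \cite{Lav,BM,CL}. We subdivide the phases on one side of a given time only, and find that the slope of the entropy does not depend on the subdivision. This forces each trajectory to be determined by its endpoints. In optimal transport, a related principle was used by Rajala and Sturm \cite{RS} to exclude branching.

Our main result (Theorem~\ref{thm:main}) is the expansion displayed in the abstract. For the upper bound we use Brownian bridges on one short time interval only, and treat the rest of the flow as a multiphase Schr\"odinger problem. For the lower bound we estimate the derivative of the optimal value with respect to $\nu$. As in \cite{CT}, changing $\nu$ is the same as changing the time horizon. We speed up the flow outside one of $n$ equal subintervals and average over the choice of this subinterval. The two bounds meet as $n\to\infty$, and the conservation of the Boltzmann entropy follows from their comparison. The pressure is never used.

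\paragraph{Outline.}
Section~\ref{sec:statements} states the results and sets up the tools. Section~\ref{sec:zero} proves the Gamma-convergence. Section~\ref{sec:euler} studies the solutions of $\REu$, and Section~\ref{sec:expansion} proves the expansion. Two technical lemmas are proved in Appendix~\ref{app}.

\section{Formulation of the problems and main statements}\label{sec:statements}

Let $M$ be a smooth, compact, connected Riemannian manifold of dimension $d$, with a smooth and possibly empty boundary. We denote its distance by $\dist$ and its volume measure by $m$, and we scale the metric so that $m(M)=1$. Let $R^\nu_\mu$ be the law of the reflected Brownian motion with generator $\frac\nu2\Delta$ and initial law $\mu$, and let $R^\nu:=R^\nu_m$. We write $H(\cdot\,|\,\cdot)$ for the relative entropy, and $H(\mu):=H(\mu\,|\,m^{\otimes k})\ge0$ for a probability measure $\mu$ on $M^k$.

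\subsection{The variational problems}

A \emph{generalized flow} is a probability measure $P$ on $C([0,1];M)$. Generalized flows carry the narrow topology. We write $X$ for the canonical process, and $P_t$, $P_{s,t}$, $P_{s,t,u}$, $P_{[s,t]}$ for the laws of its restrictions to the indicated times. The flow is \emph{incompressible} if $P_t=m$ for all $t$. Set
\[
\Abar(P):=\int\frac12\int_0^1|\dot\omega_t|^2\D t\D P(\omega),\qquad \Hbar_\nu(P):=\nu H(P\,|\,R^\nu),
\]
where paths that are not absolutely continuous have infinite action.

Let $\gamma$ be \emph{bistochastic}, that is, a probability measure on $M^2$ with both marginals equal to $m$. The problems $\REu(\gamma)$ and $\Bro_\nu(\gamma)$ consist in minimizing $\Abar$ and $\Hbar_\nu$, respectively, over incompressible flows with $P_{0,1}=\gamma$. Their values are denoted by $\V_0(\gamma)$ and $\V_\nu(\gamma)$. A \emph{solution} is a minimizer with finite cost. By the direct method, one exists whenever the value is finite. We write $\Inc$ and $\iota_\gamma$ for the $\{0,+\infty\}$-valued indicators of the two constraints.

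If $\Abar(P)<\infty$, then for almost every $t$ the pair $(X_t,\dot X_t)$ is a random point of $TM$ with a finite second moment. Its \emph{Boltzmann entropy} is
\[
\SB_t(P):=\int_{TM}f_t\log f_t\D m(x)\D v\ \in(-\infty,+\infty],
\]
where $f_t$ is the density of its law. If there is no density, $\SB_t(P):=+\infty$.

\subsection{Contributions}

We begin with the leading order, for which the boundary is arbitrary.

\begin{Thm}\label{thm:zero}
For $\nu>0$, the problem $\Bro_\nu(\gamma)$ has a solution if and only if $H(\gamma)<\infty$, and the solution is then unique. Moreover
\[
\Gamma\text{-}\lim_{\nu\to0}\{\Hbar_\nu+\Inc\}=\Abar+\Inc,
\]
and the same holds with $\iota_\gamma$ added to both sides if $H(\gamma)<\infty$.
\end{Thm}

In the next two theorems the boundary is \emph{empty or convex}, where convex means that the second fundamental form is nonnegative. This covers the torus, all closed manifolds, and smooth bounded convex domains of $\R^d$.

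\begin{Thm}\label{thm:unique}
Assume that $\partial M$ is empty or convex, and let $\gamma$ be bistochastic with $H(\gamma)<\infty$.
\begin{enumerate}
\item $\REu(\gamma)$ has a unique solution $P$. Under $P$, the path is almost surely a function of its two endpoints.
\item There is a finite number $S(\gamma)$ such that $\SB_t(P)=S(\gamma)$ for almost every $t\in(0,1)$.
\end{enumerate}
\end{Thm}

We will see that $\V_0$ is bounded. For incompressible $P$ we may therefore set
\[
\G_\nu(P):=\frac{\Hbar_\nu(P)-\V_0(P_{0,1})}{\nu}-\frac d2\log(2\pi\nu),
\]
and we set $\G_\nu(P):=+\infty$ otherwise. Its infimum under the constraint $P_{0,1}=\gamma$ is
\[
\Def_\nu(\gamma):=\frac{\V_\nu(\gamma)-\V_0(\gamma)}{\nu}-\frac d2\log(2\pi\nu).
\]
Finally, let $\G(P):=\frac12\big(H(\gamma)+S(\gamma)\big)$ if $P$ solves $\REu(\gamma)$ for a bistochastic $\gamma$ with $H(\gamma)<\infty$, and $\G(P):=+\infty$ otherwise.

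\begin{Thm}\label{thm:main}
Assume that $\partial M$ is empty or convex.
\begin{enumerate}
\item If $\gamma$ is bistochastic and $H(\gamma)<\infty$, then as $\nu\to0$ the solution of $\Bro_\nu(\gamma)$ converges to the solution of $\REu(\gamma)$, and
\begin{equation}\label{eq:main}
\V_\nu(\gamma)=\V_0(\gamma)+\frac d2\,\nu\log(2\pi\nu)+\frac\nu2\big(H(\gamma)+S(\gamma)\big)+o(\nu).
\end{equation}
\item We have $\Gamma\text{-}\lim_{\nu\to0}\G_\nu=\G$, and $\Gamma\text{-}\lim_{\nu\to0}\{\G_\nu+\iota_\gamma\}=\G+\iota_\gamma$ for every bistochastic $\gamma$.
\item For every $c\in(0,\frac12)$ there are $C_c,\nu_c>0$, depending only on $M$ and $c$, such that
\[
cH(\gamma)-C_c\le\Def_\nu(\gamma)\le H(\gamma)+C_c
\]
for all $\nu\le\nu_c$ and all bistochastic $\gamma$.
\end{enumerate}
\end{Thm}

The entropy assumption cannot be dropped. Without it $\V_\nu(\gamma)=+\infty$, and uniqueness fails for the rotation of the disk by the angle $\pi$ \cite{Bre89,BFS}. We do not know whether Theorems~\ref{thm:unique} and~\ref{thm:main} hold when the boundary is not convex.

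\begin{Rem}
Formula \eqref{eq:main} has the following formal explanation, which plays no role in the proofs. Suppose that the pressure is smooth, and let $\mathcal J$ be the Jacobian determinant of the map $\dot X_0\mapsto X_1$ at fixed $X_0$. Laplace's method on path space suggests that the coefficient of $\nu$ is $H(\gamma)+\frac12\E\log|\mathcal J|$. A change of variables gives $\E\log|\mathcal J|=S(\gamma)-H(\gamma)$. The last expression still makes sense when $\mathcal J$ does not.
\end{Rem}

\subsection{Notations and preliminary results}

We use freely the chain rule for the relative entropy, its convexity, its joint lower semicontinuity, and the Donsker--Varadhan formula. The letter $C$ denotes constants that depend only on $M$.

\paragraph{The heat flow.}
Let $\T_\theta=e^{\theta\Delta/2}$ be the Neumann heat semigroup. Its kernel $\tau_\theta$ is smooth, positive and symmetric. We need two classical facts \cite{LY,Dav,Wan}. For every $c>2$,
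\begin{equation}\label{eq:gauss}
\tau_\theta(x,y)\le C(c)\,\theta^{-d/2}e^{-\dist^2(x,y)/(c\theta)}\qquad(0<\theta\le1),
\end{equation}
and at interior points $\theta^{d/2}\tau_\theta(x,\exp_x\sqrt\theta v)\to(2\pi)^{-d/2}e^{-|v|^2/2}$ as $\theta\to0$. By dominated convergence they imply
\begin{equation}\label{eq:eta}
\eta(\theta):=\iint\tau_\theta\log\tau_\theta\D m\D m=-\frac d2\log(2\pi e\theta)+o(1)\qquad(\theta\to0).
\end{equation}
Let $\mathcal D$ be the linear span of the Neumann eigenfunctions. The next lemma is proved in the appendix.

\begin{Lem}\label{lem:grad}
For $f\in\mathcal D$ and $\theta\ge0$,
\[
|\nabla\T_\theta f|^2+\frac\theta d(\Delta\T_\theta f)^2\le\lambda(\theta)\,\T_\theta|\nabla f|^2 .
\]
Here $\lambda(\theta)=e^{C(\theta+\sqrt\theta)}$ in general. If $\partial M$ is empty or convex, one can take $\lambda(\theta)=e^{K\theta}$, where $K\ge0$ and $\mathrm{Ric}\ge-K$.
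\end{Lem}

\paragraph{Actions of curves.}
Let $\rho$ be a narrowly continuous curve of probability measures on $M$, defined on $J=[s,t]$. For $\sigma\in\R$ we set, as in \cite{DG},
\begin{equation}\label{eq:defE}
\EE_\sigma(\rho):=\sup_f\left\{\int f_t\D\rho_t-\int f_s\D\rho_s-\int_J\!\int\Big(\partial_rf+\frac\sigma2\Delta f+\frac12|\nabla f|^2\Big)\D\rho_r\D r\right\},
\end{equation}
where $f$ ranges over finite sums of eigenfunctions with Lipschitz coefficients in time. This is the least kinetic energy of a drift $b$ such that $\partial_r\rho+\Div(\rho b)=\frac\sigma2\Delta\rho$ weakly. It is nonnegative, convex, lower semicontinuous, and subadditive under concatenation. Time reversal changes $\EE_\sigma$ into $\EE_{-\sigma}$.

The Fisher information is $I(\mu):=\sup_{f\in\mathcal D}\int(-2\Delta f-|\nabla f|^2)\D\mu$. It is lower semicontinuous, and equals $\int|\nabla\log\mu|^2\D\mu$ for smooth positive densities. We set $\F(\rho):=\frac18\int_JI(\rho_r)\D r$.

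A \emph{multiphase curve} is a measurable family $\rho=(\rho^\xi)$ of such curves, indexed by a standard probability space of \emph{labels}. It is \emph{incompressible} if its average is $m$ at all times. The heat flow acts phase by phase and preserves incompressibility. For families, the symbols $\EE_\sigma$, $\F$, $H$, $I$ denote averages over the labels. Lemmas~\ref{lem:reg} and~\ref{lem:paths} below pass to families by integration. Given a generalized flow, any random variable $\xi$ can serve as a label, through $\rho^\xi_r=\Law(X_r\,|\,\xi)$.

\begin{Lem}\label{lem:reg}
Let $\theta:J\to[0,\infty)$ be Lipschitz, and let $\T_\theta\rho$ be the curve $r\mapsto\T_{\theta(r)}\rho_r$. For all $\sigma,\sigma'\in\R$, with the convention $0/0=0$,
\[
\EE_{\sigma'}(\T_\theta\rho)\le\lambda(\max\theta)\left[\EE_\sigma(\rho)+\frac d8\int_J\frac{(\dot\theta+\sigma-\sigma')^2}{\theta}\D r\right].
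\]
\end{Lem}

\begin{proof}
Write $\lambda=\lambda(\max\theta)$. Given a test function $f$, let $g_r=\T_{\theta(r)}f_r$, which is again a test function. By Lemma~\ref{lem:grad},
\begin{align*}
\T_\theta\Big(\partial_rf+\frac{\sigma'}2\Delta f+\frac\lambda2|\nabla f|^2\Big)
&\ge\partial_rg+\frac{\sigma'-\dot\theta}2\Delta g+\frac12|\nabla g|^2+\frac\theta{2d}(\Delta g)^2\\
&\ge\partial_rg+\frac\sigma2\Delta g+\frac12|\nabla g|^2-\frac{d(\dot\theta+\sigma-\sigma')^2}{8\theta}.
\end{align*}
Insert $\lambda f$ in the definition of $\EE_{\sigma'}(\T_\theta\rho)$, use this inequality, and compare with $g$ in the definition of $\EE_\sigma(\rho)$.
\end{proof}

For a law $Q$ on $C(J;M)$, let $\CC_0(Q)$ be its mean kinetic action, and let $\CC_\nu(Q):=\nu H(Q\,|\,R^\nu_{Q_s})$ for $\nu>0$. The following facts are classical in Euclidean space \cite{AGS,Car,Fol,CaL}. The appendix contains a proof in our setting.

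\begin{Lem}\label{lem:paths}
\begin{enumerate}
\item If $H(\rho_s)$ and $H(\rho_t)$ are finite and $\sigma\neq0$, then
\begin{equation}\label{eq:id}
\EE_\sigma(\rho)=\EE_0(\rho)+\sigma^2\F(\rho)+\frac\sigma2\big(H(\rho_t)-H(\rho_s)\big).
\end{equation}
\item For $\nu\ge0$ we have $\EE_\nu(\rho)=\inf\{\CC_\nu(Q):Q_r=\rho_r\text{ for all }r\in J\}$. If this is finite, it is attained by some $Q$ that depends measurably on $\rho$. We say that $Q$ \emph{realizes} $\rho$.
\end{enumerate}
\end{Lem}

We record three consequences. Let $J$ have length $\ell$ and endpoints $t_0,t_1$, in either order, and put $\theta_j(r)=\eps(|r-t_0|/\ell)^j$ for $j=1,2$. Both curves $\T_{\theta_j}\rho$ take the value $\rho_{t_0}$ at $t_0$ and $\T_\eps\rho_{t_1}$ at $t_1$. They satisfy
\begin{align}
\EE_0(\T_{\theta_1}\rho)&\le\lambda(\eps)\EE_0(\rho)+\frac\eps{2\ell}\big(H(\rho_{t_0})-H(\T_\eps\rho_{t_1})\big)&&\text{if }H(\rho_{t_0})<\infty,\label{eq:lin}\\
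\EE_\sigma(\T_{\theta_2}\rho)&\le\lambda(\eps)\Big(\EE_\sigma(\rho)+\frac{d\eps}{2\ell}\Big)&&\text{for all }\sigma.\label{eq:quad}
\end{align}
For \eqref{eq:lin}, take $\sigma=0$ and $\sigma'=\dot\theta_1$ in Lemma~\ref{lem:reg}, then apply \eqref{eq:id} and discard $\F$. For \eqref{eq:quad}, take $\sigma'=\sigma$.

Next, a constant curve $\mu$ on $[0,1]$ has $\EE_\sigma=\sigma^2I(\mu)/8$. Taking $\sigma'=1$ in Lemma~\ref{lem:reg} and optimizing over $\sigma$ gives a version of Stam's inequality \cite{Sta}, valid also for families:
\begin{equation}\label{eq:stam}
I(\T_\theta\mu)\le\lambda(\theta)\Big(\frac1{I(\mu)}+\frac\theta d\Big)^{-1}.
\end{equation}
We also recall that $H(\T_\theta\mu)\uparrow H(\mu)$ as $\theta\downarrow0$, and that
\begin{equation}\label{eq:bruijn}
H(\mu)=H(\T_\theta\mu)+\frac12\int_0^\theta I(\T_r\mu)\D r .
\end{equation}

\paragraph{Chains of couplings.}
For $\nu\ge0$, let $\V^T_\nu(\gamma)$ be the value of the problem posed on a time interval of length $T$. It is unchanged when the two coordinates of $\gamma$ are exchanged, and by scaling
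\begin{equation}\label{eq:scale}
\V^T_\nu(\gamma)=T^{-1}\,\V_{\nu T}(\gamma).
\end{equation}
We view a bistochastic measure $\gamma=m(\mathrm dx)\gamma^x(\mathrm dy)$ as a family labelled by its first coordinate. Thus $\T_\eps\gamma$ is obtained by running the heat flow in the second coordinate, and the two meanings of $H(\gamma)$ agree. A \emph{chain} is an incompressible multiphase curve labelled by $(M,m)$, which we identify with a curve $(\mu_r)$ of bistochastic measures. The same notions apply with the two coordinates exchanged. The use of endpoints as labels in the Br\"odinger problem goes back to \cite{Bar20}.

\begin{Lem}\label{lem:chain}
Let $\nu\ge0$ and $0<T<T'$. For every chain $\mu$ on $[T,T']$,
\begin{equation}\label{eq:chain}
\V^{T'}_\nu(\mu_{T'})\le\V^T_\nu(\mu_T)+\EE_\nu(\mu).
\end{equation}
If $\nu=0$, this also holds for $T=0$ and $\mu_0^x=\delta_x$, without the first term on the right. If $P$ is a solution on $[0,T']$ and $\mu_r=P_{0,r}$, then equality holds in \eqref{eq:chain}. The restriction of a solution to any subinterval is a solution for its own endpoint law.
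\end{Lem}

\begin{proof}
Assume that the right-hand side is finite, and let $Q^x$ realize $\mu^x$. Run a solution on $[0,T]$ with endpoint law $\mu_T$. Given $(X_0,X_T)=(x,y)$, continue it with $Q^x(\cdot\,|\,X_T=y)$. For $r\ge T$ the law of $(X_0,X_r)$ is then $\mu_r$, so the flow is incompressible. By the chain rule, or by additivity of the action if $\nu=0$, its cost is the right-hand side of \eqref{eq:chain}. If $T=0$, use $\int Q^x\D m(x)$.

Conversely, let $P$ be a solution. The chain rule, convexity and Lemma~\ref{lem:paths} give
\[
\CC_\nu(P)\ge\CC_\nu(P_{[0,T]})+\int\CC_\nu\big(P_{[T,T']}(\cdot\,|\,X_0=x)\big)\D m(x)\ge\V_\nu^T(\mu_T)+\EE_\nu(\mu).
\]
By \eqref{eq:chain} these are equalities, so $P_{[0,T]}$ is a solution. Time reversal gives the other subintervals.
\end{proof}

\section{Convergence of $\Bro$ towards $\REu$}\label{sec:zero}

In this section the boundary is arbitrary. Projecting on the endpoints shows that
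\begin{equation}\label{eq:trivial}
\V^T_\nu(\gamma)\ge\nu H(\gamma)-\nu\log\|\tau_{\nu T}\|_\infty\qquad(\nu>0).
\end{equation}
The first lemma is standard; compare \cite{Leo,BM}.

\begin{Lem}\label{lem:liminf}
Let $P^\nu$ be incompressible flows with $\Hbar_\nu(P^\nu)$ bounded along a sequence $\nu\to0$. Then the sequence is tight, and $\liminf\Hbar_\nu(P^\nu)\ge\Abar(P)$ if $P^\nu\to P$.
\end{Lem}

\begin{proof}
Let $f$ be an eigenfunction. Under $R^\nu$, the process $f(X_t)$ is the sum of a drift of size $O(\nu)$ and a martingale whose bracket grows at rate $O(\nu)$. Since eigenfunctions separate points, $(R^\nu)$ is exponentially tight: for each $L$ there is a compact set $\mathcal K$ with $R^\nu(\mathcal K^c)\le e^{-L/\nu}$ for all $\nu\le1$. Then $P^\nu(\mathcal K^c)\le(\nu\log2+\Hbar_\nu(P^\nu))/L$, which proves tightness.

Let $t_k=k/n$. By the chain rule, incompressibility and \eqref{eq:gauss},
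\[
\Hbar_\nu(P^\nu)\ge\nu\sum_{k=1}^nH\big(P^\nu_{t_{k-1},t_k}\,\big|\,R^\nu_{t_{k-1},t_k}\big)\ge\frac nc\sum_{k=1}^n\int\dist^2(\omega_{t_{k-1}},\omega_{t_k})\D P^\nu(\omega)-o(1).
\]
Let $\nu\to0$, then $c\downarrow2$, and finally $n\to\infty$ using Fatou's lemma.
\end{proof}

The recovery sequence is obtained by gluing a forward and a backward diffusion at time $1/2$. Such a gluing also underlies the existence proofs in \cite{ACLZ,GH}.

\begin{Prop}\label{prop:bridge}
There is a continuous function $\beta$ on $[0,\infty)$, depending only on $M$ and with $\beta(0)=0$, such that the following holds. If $P$ is incompressible, $\Abar(P)<\infty$, and $\gamma=P_{0,1}$ has finite entropy, then there are incompressible flows $P^\nu$ with $P^\nu_{0,1}=\gamma$ and
\begin{equation}\label{eq:bridge}
\Hbar_\nu(P^\nu)\le\lambda(\nu/4)\,\Abar(P)+\frac d2\,\nu\log(2\pi\nu)+\nu H(\gamma)+\nu\beta(\nu).
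\end{equation}
Moreover $P^\nu\to P$ as $\nu\to0$.
\end{Prop}

\begin{proof}
For a path $\omega$ of finite action, set $\rho^\omega_t=\T_{\theta(t)}\delta_{\omega_t}$ with $\theta(t)=\nu t(1-t)$. Let $Q^\omega_+$ realize $\rho^\omega$ on $[0,\frac12]$ for the cost $\CC_\nu$, and let $Q^\omega_-$ realize the time reversal of its second half. We apply Lemma~\ref{lem:reg} with $\sigma=0$ and $\sigma'=\nu$. Since
\[
\frac d8\int_0^{1/2}\frac{(\dot\theta-\nu)^2}{\theta}\D t=\frac{d\nu}2\int_0^{1/2}\frac{t\D t}{1-t}=\frac{d\nu}2\Big(\log2-\frac12\Big),
\]
we obtain
\[
\CC_\nu(Q^\omega_+)+\CC_\nu(Q^\omega_-)\le\lambda(\nu/4)\left[\frac12\int_0^1|\dot\omega_t|^2\D t+d\nu\Big(\log2-\frac12\Big)\right].
\]
Glue the two halves, conditionally independently given the midpoint, into a law $Q^\omega$ on $C([0,1];M)$. The flow $P^\nu:=\int Q^\omega\D P(\omega)$ is incompressible and has endpoint law $\gamma$.

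Write $R^\nu=\iint B^{x,y}\D m(x)\D m(y)$, where $B^{x,y}$ is $\tau_\nu(x,y)$ times the law of the Brownian bridge. Under $B^{x,y}$ the midpoint $z$ has density $\tau_{\nu/2}(x,z)\tau_{\nu/2}(z,y)$, and the two halves are independent bridges given $z$. Conditioning on the midpoint therefore gives
\[
\nu H(Q^\omega\,|\,B^{\omega_0,\omega_1})=\CC_\nu(Q^\omega_+)+\CC_\nu(Q^\omega_-)-\nu H(\rho^\omega_{1/2}).
\]
By the chain rule and convexity, $H(P^\nu\,|\,R^\nu)\le H(\gamma)+\int H(Q^\omega\,|\,B^{\omega_0,\omega_1})\D P$. Also $\int H(\rho^\omega_{1/2})\D P=\eta(\nu/4)$, because $P_{1/2}=m$. By \eqref{eq:eta},
\[
\lambda(\nu/4)\,d\Big(\log2-\frac12\Big)-\eta(\nu/4)=\frac d2\log(2\pi\nu)+o(1),
\]
and \eqref{eq:bridge} follows. For each $t$, the law $\rho^\omega_t$ concentrates at $\omega_t$ as $\nu\to0$. Hence the finite-dimensional marginals of $P^\nu$ converge to those of $P$, and Lemma~\ref{lem:liminf} gives tightness.
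\end{proof}

On the torus, the continuity in the next lemma is due to Baradat \cite{Bar19}.

\begin{Lem}\label{lem:cont}
The function $\V_0$ is bounded and narrowly continuous on the set of bistochastic measures.
\end{Lem}

\begin{proof}
We join the phases $\delta_x$ to the phases $\gamma^x$ by a chain in three steps of unit duration. The steps from $\delta_x$ to $\T_1\delta_x$ and from $\T_1\gamma^x$ to $\gamma^x$ cost at most $C$, by \eqref{eq:quad} applied to constant curves. Between them we interpolate linearly. The densities are then bounded above and below, so this step costs at most $C$ by \eqref{eq:defE} and the Poincar\'e inequality. Thus $\V_0\le C$ by Lemma~\ref{lem:chain} and \eqref{eq:scale}.

Let $\eps\le1$. By \eqref{eq:quad}, a chain of duration $\sqrt\eps$ and cost at most $C\sqrt\eps$ joins $\gamma$ to $\T_\eps\gamma$, in either direction. So $|\V_0(\T_\eps\gamma)-\V_0(\gamma)|\le C\sqrt\eps$. The same bound holds for the measure $\gamma^\eps$ obtained by applying $\T_\eps$ in both coordinates.

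If $\gamma_j\to\gamma$, the positive densities of $\gamma_j^\eps$ converge uniformly to that of $\gamma^\eps$. Given $\alpha\in(0,1)$, for large $j$ each of these two measures is $1-\alpha$ times the other plus $\alpha$ times a bistochastic measure. As $\V_0$ is convex and bounded, $|\V_0(\gamma^\eps_j)-\V_0(\gamma^\eps)|\le C\alpha$. Let $j\to\infty$, then $\alpha\to0$ and $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The entropy condition is necessary by \eqref{eq:trivial}. It is sufficient by Lemma~\ref{lem:cont} and Proposition~\ref{prop:bridge}. Uniqueness follows from strict convexity.

Both constraints are closed, so Lemma~\ref{lem:liminf} gives the $\Gamma$-liminf inequalities. Proposition~\ref{prop:bridge} gives the $\Gamma$-limsup inequalities at flows with $H(P_{0,1})<\infty$.

Let now $P$ be any incompressible flow of finite action. Realize the curves $\T_{\eps t^2}\delta_{\omega_t}$ for the cost $\CC_0$, and average with respect to $P$. This gives an incompressible flow $P^\eps$ whose endpoint law $\T_\eps P_{0,1}$ has finite entropy. By \eqref{eq:quad}, $\Abar(P^\eps)\le\lambda(\eps)(\Abar(P)+d\eps/2)$, and $P^\eps\to P$ as in the proof of Proposition~\ref{prop:bridge}. We conclude because the $\Gamma$-limsup is lower semicontinuous.
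\end{proof}

\section{Uniqueness and entropy for $\REu$}\label{sec:euler}

From now on $\partial M$ is empty or convex, so that $\lambda(\theta)=e^{K\theta}$. In this section $H(\gamma)<\infty$, $P$ is any solution of $\REu(\gamma)$, and $a:=\V_0(\gamma)$.

Let $a_1$ and $a_2$ be the actions of $P$ on $[0,T]$ and $[T,1]$. Running the two parts at other constant speeds gives
\[
a\le\big(\sqrt{Ta_1}+\sqrt{(1-T)a_2}\big)^2\le a_1+a_2=a,
\]
which forces $a_1=aT$. Hence
\begin{equation}\label{eq:energy}
\E|\dot X_r|^2=2a\ \text{ for a.e. }r,\qquad\V_0^{t-s}(P_{s,t})=a(t-s).
\end{equation}
By Lemma~\ref{lem:paths}, the multiphase curve defined by any label has $\EE_0\le a\ell$ on any interval of length $\ell$. For $s<t$ we put
\[
h(s,t):=H(P_{s,t}),\qquad\Sigma(s,t):=h(s,t)+d\log(t-s)+Ka(t-s)^2 .
\]

\subsection{Uniqueness}

\begin{Lem}\label{lem:mono}
If $[s,t]\subset[s',t']\subset[0,1]$, then $\Sigma(s,t)\le\Sigma(s',t')$. In particular $h(s,t)<\infty$ for all $s<t$.
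\end{Lem}

\begin{proof}
Let $s<t<t'$ with $h(s,t')<\infty$, and consider the chain $(P_{s,r})$ on $[s,t']$. Modify it by \eqref{eq:quad} on $[s,t]$ and by \eqref{eq:lin} on $[t,t']$, so that it passes through $\T_\eps P_{s,t}$ at time $t$ and keeps its endpoints. By Lemma~\ref{lem:chain} and \eqref{eq:energy},
\[
a(t'-s)\le e^{K\eps}\Big(a(t'-s)+\frac{d\eps}{2(t-s)}\Big)+\frac{\eps}{2(t'-t)}\big(h(s,t')-H(\T_\eps P_{s,t})\big).
\]
Dividing by $\eps$ and letting $\eps\to0$, we get
\[
h(s,t)\le h(s,t')+(t'-t)\Big(\frac d{t-s}+2Ka(t'-s)\Big).
\]
Summing over finer and finer partitions of $[t,t']$ gives $\Sigma(s,t)\le\Sigma(s,t')$. Time reversal gives the monotonicity in the first variable. Since $h(0,1)<\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of point 1 of Theorem~\ref{thm:unique}]
Let $b$ be a Borel function of the path with values in $\{0,1\}$. Let $f(t)$ and $g(t)$ be the mean entropies of the phases at time $t$ for the labels $X_0$ and $(X_0,b)$, respectively. Then $f(t)=h(0,t)$ is finite on $(0,1]$, and the chain rule gives
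\begin{equation}\label{eq:gf}
g(t)-f(t)=\Ent(b\,|\,X_0)-\Ent(b\,|\,X_0,X_t)\in[0,\log2],
\end{equation}
where $\Ent$ is the Shannon conditional entropy.

Fix $0<t_1<t<t_2\le1$. Let $\theta$ vanish outside $[t_1,t_2]$, equal $\eps$ at $t$, and be affine on $[t_1,t]$ and on $[t,t_2]$. Apply $\T_\theta$ to the chain $(P_{0,r})_{r\in[0,1]}$. By Lemma~\ref{lem:chain}, the new chain costs at least $a$.

Each phase of the new chain is an average of the two regularized phases with label $(X_0,b)$. By convexity of $\EE_0$, its cost on $[t_1,t]$ can therefore be bounded by \eqref{eq:lin} with either of the two labels. The same holds on $[t,t_2]$, and \emph{the two choices need not agree}. Dividing by $\eps$ and letting $\eps\to0$, we obtain for all $f_-,f_+\in\{f,g\}$
\begin{equation}\label{eq:cross}
\frac{f_-(t)-f_-(t_1)}{t-t_1}\le\frac{f_+(t_2)-f_+(t)}{t_2-t}+2Ka(t_2-t_1).
\end{equation}

Taking $f_-=f_+$ shows that $f+2Kat^2$ and $g+2Kat^2$ are convex on $(0,1]$. So $f$ and $g$ are locally Lipschitz on $(0,1)$. Being lower semicontinuous, they are also continuous at $1$. The two mixed choices in \eqref{eq:cross} show that $f'=g'$ wherever both derivatives exist. Thus $g-f$ is constant on $(0,1]$, and by \eqref{eq:gf} so is $t\mapsto\Ent(b\,|\,X_0,X_t)$.

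Take for $b$ the indicator of $\{X_r\in B\}$, with $r\in(0,1)$ and $B$ Borel. Then
\[
\Ent(b\,|\,X_0,X_1)=\Ent(b\,|\,X_0,X_r)=0.
\]
Letting $r$ and $B$ run through countable families, we find that $P(\cdot\,|\,X_0=x,X_1=y)$ is a Dirac mass for $\gamma$-almost every $(x,y)$. This applies to every solution, and in particular to the average of two solutions. Hence any two solutions coincide.
\end{proof}

\subsection{The Boltzmann entropy}

Write $\SB_r=\SB_r(P)$ and $S:=\inf_{s<t}\Sigma(s,t)$.

\begin{Prop}\label{prop:boltz}
The number $S$ is finite, and for almost every $r$ we have $S\le\SB_r\le\inf_{t>r}\Sigma(r,t)$.
\end{Prop}

\begin{proof}
\emph{Step 1: the upper bound.} Let $r$ be a time at which almost every path is differentiable and $\E|\dot X_r|^2=2a$. Let $\varphi$ be continuous with compact support in the tangent bundle of the interior of $M$. For small $\delta$ set
\[
\varphi_\delta(x,y)=\varphi\big(x,\delta^{-1}\exp_x^{-1}y\big)-\delta^{-2}\dist^2(x,y),
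\]
where the first term is taken to be zero unless $y$ lies in a small normal ball around $x$. We have
\[
h(r,r+\delta)\ge\E\varphi_\delta(X_r,X_{r+\delta})-\log\iint e^{\varphi_\delta}\D m\D m .
\]
By \eqref{eq:energy}, $\E\dist^2(X_r,X_{r+\delta})\le2a\delta^2$. Dominated convergence then yields
\[
\lim_{\delta\to0}\Sigma(r,r+\delta)\ge\E\varphi(X_r,\dot X_r)-\log\int_{TM}e^{\varphi-|v|^2}\D m\D v-\E|\dot X_r|^2 .
\]
By the Donsker--Varadhan formula, the supremum of the right-hand side over $\varphi$ is $\SB_r$. This proves the upper bound and shows that $r\mapsto\SB_r$ is measurable. The choice $\varphi=0$ gives $\SB_r\ge-2a-\frac d2\log\pi$. By Lemma~\ref{lem:mono}, $S$ satisfies the same lower bound.

\emph{Step 2: a variance estimate.} This is a sharp local variant of Brenier's estimate on the velocity gradients \cite{Bre99}. Fix $s<s'<t<t'$. Let $Z$ be a random point whose law given the path is $\T_\eps\delta_{X_t}$, and set
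\[
w_\eps(r):=\E\big|\dot X_r-\E[\dot X_r\,|\,X_r,Z]\big|^2 .
\]
We build a competitor on $[s,t']$ by three applications of Lemma~\ref{lem:chain}.
\begin{itemize}
\item On $[s',t]$, with label $X_{s'}$, we reach the coupling $\Law(X_{s'},Z)=\T_\eps P_{s',t}$ by \eqref{eq:quad}.
\item We extend to the left along the chain $\Law(X_r,Z)$, with label $Z$, as $r$ decreases from $s'$ to $s$. This leads to $\T_\eps P_{s,t}$. By \eqref{eq:defE} and Young's inequality, the cost is at most
\[
\frac12\int_s^{s'}\E\big|\E[\dot X_r\,|\,X_r,Z]\big|^2\D r=a(s'-s)-\frac12\int_s^{s'}w_\eps\D r .
\]
\item We extend to the right on $[t,t']$, with label $X_s$, from $\T_\eps P_{s,t}$ to $P_{s,t'}$ by \eqref{eq:lin}.
\end{itemize}
The total cost is at least $a(t'-s)$. Dividing the difference by $\eps/2$, we find
\begin{equation}\label{eq:var}
\limsup_{\eps\to0}\frac1\eps\int_s^{s'}w_\eps\D r\le\frac d{t-s'}+\frac{h(s,t')-h(s,t)}{t'-t}+2Ka .
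\end{equation}

\emph{Step 3: from variance to entropy.} For almost every $r\in(s,s')$, we estimate in two ways the entropy of $(X_r,\dot X_r,Z)$ relative to $\mathrm dm\D v\D m$. Conditioning on $(X_r,\dot X_r)$, it is at most $\SB_r+\eta(\eps)$, by convexity and because $X_t$ has law $m$. Conditioning on $(X_r,Z)$, it is at least
\[
H(\T_\eps P_{r,t})-\frac d2\log\frac{2\pi e\,w_\eps(r)}d .
\]
Here we used Jensen's inequality and the fact that Gaussians minimize $\int f\log f$ at given variance. With \eqref{eq:eta}, this gives
\[
\liminf_{\eps\to0}\frac{w_\eps(r)}\eps\ge d\exp\Big(\frac2d\big(h(r,t)-\SB_r\big)\Big).
\]
Let $\psi(r):=\exp(\frac2d(S-\SB_r))$, which is bounded by Step 1. Since $\Sigma(r,t)\ge S$, Fatou's lemma and \eqref{eq:var} give
\[
d\,e^{-2Ka(t-s)^2/d}\int_s^{s'}\frac{\psi(r)}{(t-r)^2}\D r\le\frac d{t-s'}+\frac{h(s,t')-h(s,t)}{t'-t}+2Ka .
\]
Let $s$ be a Lebesgue point of $\psi$, and fix $\kappa>0$. Choose $s'=s+\ell/2$, $t=s+\ell$ and $t'=s+(1+\kappa)\ell$. Multiply by $\ell$ and let $\ell\to0$. The left-hand side tends to $d\,\psi(s)$. The function $\Sigma(s,\cdot)$ is monotone and bounded below, so $h(s,t')-h(s,t)\to-d\log(1+\kappa)$. Hence
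\[
\psi(s)\le2-\frac{\log(1+\kappa)}\kappa .
\]
Letting $\kappa\to0$ gives $\psi(s)\le1$, that is, $\SB_s\ge S$.
\end{proof}

The equality $\SB_r=S$ will be obtained at the end of the next section.

\section{The first-order expansion}\label{sec:expansion}

\subsection{The upper bound}

We keep the notation of Section~\ref{sec:euler}.

\begin{Prop}\label{prop:upper}
If $H(\gamma)<\infty$, then $\limsup_{\nu\to0}\Def_\nu(\gamma)\le\frac12(H(\gamma)+S)$.
\end{Prop}

\begin{proof}
We first claim that, for $s<t<t'$,
\begin{equation}\label{eq:outer}
\V_\nu^{t'-s}(P_{s,t'})\le\V_\nu^{t-s}(P_{s,t})+a(t'-t)+\frac\nu2\big(h(s,t')-h(s,t)\big)+o(\nu).
\end{equation}
Let $\mu_r=P_{s,r}$ for $r\in[t,t']$. Its entropy is bounded, by Lemma~\ref{lem:mono}. Following \cite{EMR}, fix a small $\eps>0$ and set
\[
\tilde\mu=\T_\theta\mu,\qquad\theta(r)=\nu\min(r-t,\ \eps,\ t'-r).
\]
This chain has the same endpoints as $\mu$. On each of the three intervals where $\theta$ is affine, Lemma~\ref{lem:reg} bounds $\EE_{\dot\theta}(\tilde\mu)$ by $e^{K\nu\eps}a$ times the length of the interval. We convert $\EE_0$ and $\EE_{-\nu}$ into $\EE_\nu$ by \eqref{eq:id} and add up:
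\[
\EE_\nu(\tilde\mu)\le e^{K\nu\eps}a(t'-t)+\frac{\nu^2}8\int_{t+\eps}^{t'-\eps}I(\T_{\nu\eps}\mu_r)\D r+\nu H(\mu_{t'})-\frac\nu2\big(H(\tilde\mu_{t+\eps})+H(\tilde\mu_{t'-\eps})\big).
\]
By \eqref{eq:stam} and \eqref{eq:bruijn},
\[
\nu\eps\,I(\T_{\nu\eps}\mu_r)\le2e^{K\nu\eps}\big(H(\mu_r)-H(\T_{\nu\eps}\mu_r)\big).
\]
The right-hand side is bounded and tends to $0$ with $\nu$, so the Fisher term is $o(\nu)$. Therefore
\[
\limsup_{\nu\to0}\frac{\EE_\nu(\tilde\mu)-a(t'-t)}\nu\le Ka\eps+H(\mu_{t'})-\frac12\big(H(\mu_{t+\eps})+H(\mu_{t'-\eps})\big).
\]
Lemma~\ref{lem:chain} and the lower semicontinuity of $H$ as $\eps\to0$ give \eqref{eq:outer}.

Now fix $0\le s<t\le1$ and let $\ell=t-s$. By Proposition~\ref{prop:bridge} and \eqref{eq:scale},
\[
\V_\nu^\ell(P_{s,t})\le e^{K\nu\ell/4}a\ell+\frac d2\,\nu\log(2\pi\nu\ell)+\nu h(s,t)+o(\nu).
\]
We use \eqref{eq:outer} to pass from $[s,t]$ to $[s,1]$, and its time reversal to pass from $[s,1]$ to $[0,1]$. This gives
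\[
\limsup_{\nu\to0}\Def_\nu(\gamma)\le\frac{H(\gamma)+h(s,t)+d\log\ell}2+\frac{Ka\ell^2}4\le\frac{H(\gamma)+\Sigma(s,t)}2 .
\]
Take the infimum over $s<t$.
\end{proof}

\subsection{The lower bound}

We call a pair $(\nu,\gamma)$ \emph{moderate} if $0<\nu\le1$ and $\nu H(\gamma)\le2\max\V_0$. This property is preserved when $\nu$ decreases, and it implies $\V_\nu(\gamma)\le C$ by Proposition~\ref{prop:bridge}.

Fix $n\ge2$ and set $t_k=k/n$. In this subsection, ``$\nu$ small'' means that $\nu$ is below a threshold depending only on $M$ and $n$. The constants $C$ do not depend on $n$.

Let $(\nu,\gamma)$ be moderate, and let $Q$ be the solution of $\Bro_\nu(\gamma)$. All its finite-dimensional marginals have finite entropy, because the heat kernel is bounded at positive times. For bistochastic $\gamma'$ of finite entropy we put
\[
\W^T(\gamma'):=\V^T_\nu(\gamma')-\nu H(\gamma'),
\]
and we write $W(s,t):=\W^{t-s}(Q_{s,t})$. The next lemma shows that $W$ is subadditive, up to the entropy of a Brownian bridge sampled at the times $t_k$.

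\begin{Lem}\label{lem:sub}
There is a constant $C_0$, depending only on $M$, such that for $\nu$ small
\[
W(0,1)\le\sum_{k=1}^nW(t_{k-1},t_k)+\frac\nu2\Big(dn\log n-d(n-1)\log(2\pi e\nu)+C_0\Big).
\]
\end{Lem}

\begin{proof}
\emph{Step 1: the effect of the heat flow on $\W$.} We claim that if $T=t-s\ge1/n$, then
\begin{equation}\label{eq:sc}
\limsup_{\eps\to0}\frac{\W^T(\T_\eps Q_{s,t})-\W^T(Q_{s,t})}\eps\le\frac d{2T}+C .
\end{equation}
Let $s'=s+\nu T$ and $\mu_r=Q_{s,r}$ for $r\in[s',t]$. Let $\tilde\mu$ be the modification \eqref{eq:quad} of $\mu$ that ends at $\T_\eps Q_{s,t}$. By \eqref{eq:id}, the difference $\EE_\nu-\EE_{-\nu}$ is $\nu$ times the increment of the entropy. So Lemma~\ref{lem:chain} gives
\[
W(s,t)=W(s,s')+\EE_{-\nu}(\mu),\qquad\W^T(\T_\eps Q_{s,t})\le W(s,s')+\EE_{-\nu}(\tilde\mu).
\]
We have $W(s,t)\le\V_\nu(\gamma)\le C$. For $\nu$ small, \eqref{eq:trivial} and \eqref{eq:gauss} give $W(s,s')\ge-1$. Hence $\EE_{-\nu}(\mu)\le C$. By \eqref{eq:quad} with $\sigma=-\nu$, the left-hand side of \eqref{eq:sc} is at most $\frac d{2T(1-\nu)}+K\EE_{-\nu}(\mu)$. This proves the claim. By time reversal, it also holds when the heat flow acts on the first coordinate.

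\emph{Step 2: Fisher information at an intermediate time.} Let $(s,t)=(t_{k-1},t_k)$ with $1\le k\le n-1$. Let $\zeta$ be a law on $M^3$ with finite entropy, with marginals $m$, and with $\zeta_{13}=Q_{s,1}$. Given the three points, draw independently the two pieces of a path from the solutions on $[s,t]$ and $[t,1]$ with endpoint laws $\zeta_{12}$ and $\zeta_{23}$, conditioned on their endpoints. The resulting flow is incompressible. Under $R^\nu$ the two pieces are conditionally independent bridges, so the chain rule gives
\begin{equation}\label{eq:three}
W(s,1)\le\W^{t-s}(\zeta_{12})+\W^{1-t}(\zeta_{23})+\nu\big(H(\zeta)-H(Q_{s,1})\big).
\end{equation}
For $\zeta=Q_{s,t,1}$ the reverse inequality holds too. This follows from the chain rule, the superadditivity of the entropy relative to a product measure, and convexity.

Let $\mu$ be the family $\Law(X_t\,|\,X_s,X_1)$ under $Q$, so that $H(\mu)=H(Q_{s,t,1})-H(Q_{s,1})$. The case of equality in \eqref{eq:three} reads
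\begin{equation}\label{eq:three2}
W(s,1)=W(s,t)+W(t,1)+\nu H(\mu).
\end{equation}
Now use in \eqref{eq:three} the law obtained from $Q_{s,t,1}$ by applying $\T_\eps$ to the middle coordinate. Subtracting \eqref{eq:three2} and using Step 1, we get
\[
\limsup_{\eps\to0}\frac{\nu\big(H(\mu)-H(\T_\eps\mu)\big)}\eps\le\frac d2\,\Theta_k+C,\qquad\Theta_k:=\frac1{t-s}+\frac1{1-t}=n\,\frac{n-k+1}{n-k}.
\]
By \eqref{eq:bruijn} and the lower semicontinuity of $I$, it follows that $\nu I(\mu)\le d(\Theta_k+C)$.

\emph{Step 3: entropy at an intermediate time.} The family $\mu$ has average $m$, so $H(\T_\theta\mu)\le\eta(\theta)$ by convexity. Integrating \eqref{eq:stam} in \eqref{eq:bruijn} gives
\[
H(\mu)\le\eta(\theta)+\frac d2\,e^{K\theta}\log\Big(1+\frac{\theta(\Theta_k+C)}\nu\Big).
\]
Take $\theta=\sqrt\nu$. By \eqref{eq:eta}, the right-hand side is
\[
-\frac d2\log(2\pi e\nu)+\frac d2\log(\Theta_k+C)+o(1),
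\]
where the error does not depend on $\gamma$. Since $\Theta_k\ge n$, for $\nu$ small we obtain
\[
H(\mu)\le-\frac d2\log(2\pi e\nu)+\frac d2\log\Theta_k+\frac Cn .
\]
Insert this in \eqref{eq:three2} and sum over $k=1,\dots,n-1$. The lemma follows because $\prod_k\Theta_k=n^n$.
\end{proof}

For a generalized flow $P$, define
\[
G_n(P):=\frac1{2(n-1)}\Big((n-2)H(P_{0,1})+\sum_{k=1}^nH(P_{t_{k-1},t_k})-dn\log n-C_0\Big).
\]
This functional is lower semicontinuous and bounded below.

\begin{Prop}\label{prop:lower}
Let $(\nu,\gamma)$ be moderate with $\nu$ small, and let $Q^{\nu'}$ denote the solution of $\Bro_{\nu'}(\gamma)$. Then
\[
\Def_\nu(\gamma)\ge\inf_{0<\nu'\le\nu}G_n(Q^{\nu'}).
\]
\end{Prop}

\begin{proof}
\emph{Step 1: a differential inequality.} Let $Q=Q^\nu$. We show that
\begin{equation}\label{eq:dini}
\liminf_{\nu'\uparrow\nu}\frac{\V_\nu(\gamma)-\V_{\nu'}(\gamma)}{\nu-\nu'}\ge\frac d2\log(2\pi e\nu)+G_n(Q).
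\end{equation}
Fix $k\in\{1,\dots,n\}$ and let $(s,t)=(t_{k-1},t_k)$. We pass from $Q_{s,t}$ to $\gamma$ along two chains, one of which may be empty. The first is $Q_{s,r}$, with label $X_s$, as $r$ increases from $t$ to $1$. The second is $Q_{r,1}$, with label $X_1$, as $r$ decreases from $s$ to $0$. Their total duration is $1-1/n$. Let $A_k$ and $F_k$ be the sums of their values of $\EE_0$ and of $\F$. By the equality in Lemma~\ref{lem:chain} and by \eqref{eq:id},
\begin{equation}\label{eq:split}
\V_\nu(\gamma)=\V_\nu^{1/n}(Q_{s,t})+A_k+\nu^2F_k+\frac\nu2\big(H(\gamma)-H(Q_{s,t})\big).
\end{equation}
Consequently
\[
A_k\le W(0,1)-W(s,t)+\frac\nu2\big(H(\gamma)-H(Q_{s,t})\big).
\]
Summing over $k$ and using Lemma~\ref{lem:sub}, together with $W(0,1)=\V_\nu(\gamma)-\nu H(\gamma)$, we get
\begin{equation}\label{eq:sumA}
\frac1{n-1}\sum_{k=1}^nA_k\le\V_\nu(\gamma)-\nu\Big(\frac d2\log(2\pi e\nu)+G_n(Q)\Big).
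\end{equation}

Now speed up both chains so that their durations are multiplied by $\alpha\in(0,1)$. Then $A_k$ becomes $A_k/\alpha$, $F_k$ becomes $\alpha F_k$, and the entropies do not change. Including the interval $[s,t]$, the total time becomes $T=1-(1-\alpha)(n-1)/n$. By Lemma~\ref{lem:chain}, \eqref{eq:id} and \eqref{eq:split},
\[
\V^T_\nu(\gamma)\le\V_\nu(\gamma)+\Big(\frac1\alpha-1\Big)A_k .
\]
Averaging over $k$ and using \eqref{eq:scale}, we find
\[
\frac{\V_\nu(\gamma)-\V_{\nu T}(\gamma)}{1-T}\ge\V_\nu(\gamma)-\frac T\alpha\cdot\frac1{n-1}\sum_{k=1}^nA_k .
\]
Let $\alpha\uparrow1$ and use \eqref{eq:sumA}. This proves \eqref{eq:dini}.

\emph{Step 2: integration.} Let $g$ be any number strictly below the infimum in the statement, and set
\[
\phi(u):=\V_u(\gamma)-\frac d2\,u\log(2\pi u)-gu,\qquad0<u\le\nu .
\]
The function $\phi$ is lower semicontinuous. Indeed $u\mapsto R^u$ is narrowly continuous, flows of bounded entropy relative to a tight family are tight, and the relative entropy is jointly lower semicontinuous.

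By \eqref{eq:dini}, the lower left derivative of $\phi$ is positive at every point of $(0,\nu]$. The minimum of $\phi$ on $[u,\nu]$ can thus be attained only at $u$, so $\phi(u)\le\phi(\nu)$. By Lemma~\ref{lem:liminf}, $\liminf_{u\to0}\phi(u)\ge\V_0(\gamma)$. Hence $\phi(\nu)\ge\V_0(\gamma)$, which means $\Def_\nu(\gamma)\ge g$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of point 3 of Theorem~\ref{thm:main}]
The upper bound follows from Proposition~\ref{prop:bridge} and the boundedness of $\V_0$. For the lower bound, let $\nu\le1$. If $(\nu,\gamma)$ is not moderate, then $\V_0(\gamma)\le\nu H(\gamma)/2$. In that case \eqref{eq:trivial} and \eqref{eq:gauss} give $\Def_\nu(\gamma)\ge\frac12H(\gamma)-C$. If the pair is moderate, apply Proposition~\ref{prop:lower} with $n$ so large that $\frac{n-2}{2(n-1)}\ge c$, and discard the nonnegative terms $H(Q^{\nu'}_{t_{k-1},t_k})$.
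\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thm:unique} and~\ref{thm:main}]
\emph{Step 1: convergence of solutions.} Let $\nu_j\to0$ and $\gamma_j\to\gamma$, with $H(\gamma_j)$ bounded. Then $H(\gamma)<\infty$. Let $P$ be the unique solution of $\REu(\gamma)$. By Proposition~\ref{prop:bridge} and Lemma~\ref{lem:cont},
\[
\limsup_j\V_{\nu_j}(\gamma_j)\le\V_0(\gamma).
\]
By Lemma~\ref{lem:liminf}, the solutions of $\Bro_{\nu_j}(\gamma_j)$ are tight and all their cluster points solve $\REu(\gamma)$. So they converge to $P$.

\emph{Step 2: the lower bound.} In the same situation, fix $n\ge2$. For large $j$, Proposition~\ref{prop:lower} provides $\nu_j'\le\nu_j$ such that the solution $Q_j$ of $\Bro_{\nu_j'}(\gamma_j)$ satisfies $\Def_{\nu_j}(\gamma_j)\ge G_n(Q_j)-1/j$. By Step 1, $Q_j\to P$, and therefore $\liminf_j\Def_{\nu_j}(\gamma_j)\ge G_n(P)$.

By Proposition~\ref{prop:boltz} and Lemma~\ref{lem:mono}, for almost every $r\in(t_{k-1},t_k)$,
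\[
\SB_r(P)\le\Sigma(t_{k-1},t_k)=H(P_{t_{k-1},t_k})-d\log n+\frac{K\,\V_0(\gamma)}{n^2}.
\]
Integrating in $r$ and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:final}
\liminf_j\Def_{\nu_j}(\gamma_j)\ge\frac12\Big(H(\gamma)+\int_0^1\SB_r(P)\D r\Big).
\end{equation}

\emph{Step 3: fixed endpoints.} Take $\gamma_j=\gamma$. Comparing \eqref{eq:final} with Proposition~\ref{prop:upper} gives $\int_0^1\SB_r(P)\D r\le S$. But $\SB_r(P)\ge S$ almost everywhere by Proposition~\ref{prop:boltz}. Hence $\SB_r(P)=S$ for almost every $r$. This is point 2 of Theorem~\ref{thm:unique}, with $S(\gamma)=S$. The upper and lower bounds now coincide, which proves \eqref{eq:main}. Together with Step 1, this is point 1 of Theorem~\ref{thm:main}.

\emph{Step 4: Gamma-convergence.} If $\G(P)<\infty$, the solutions of $\Bro_\nu(P_{0,1})$ form a recovery sequence for both statements of point 2, by Step 3.

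Conversely, let $\nu_j\to0$ and $P_j\to P$, with $\G_{\nu_j}(P_j)$ bounded above. Set $\gamma_j=(P_j)_{0,1}$ and $\gamma=P_{0,1}$. Since $\Def_{\nu_j}(\gamma_j)\le\G_{\nu_j}(P_j)$, point 3 shows that $H(\gamma_j)$ is bounded for large $j$. Moreover
\[
\Hbar_{\nu_j}(P_j)\le\V_0(\gamma_j)+o(1)=\V_0(\gamma)+o(1),
\]
so $P$ solves $\REu(\gamma)$ by Lemma~\ref{lem:liminf}. Then \eqref{eq:final} gives $\liminf_j\G_{\nu_j}(P_j)\ge\G(P)$. The endpoint constraint is closed, so the same inequality holds with $\iota_\gamma$ added.
\end{proof}

\appendix
\section{Properties of the heat flow on $M$}\label{app}

\subsection{Proof of Lemma~\ref{lem:grad}}

This is the argument of Bakry and Ledoux \cite{BL}, with the usual weight for a nonconvex boundary (see \cite{Wan}). Let $\theta>0$ and $u_r=\T_rf$, and let $\mathrm{Ric}\ge-K$ with $K\ge0$. Bochner's formula gives
\[
\Big(\frac12\Delta-\partial_r\Big)|\nabla u|^2\ge|\nabla^2u|^2-K|\nabla u|^2 .
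\]
Suppose that the second fundamental form is bounded below by $-k\le0$. The Neumann condition then gives $\partial_{\mathbf n}|\nabla u|^2\le2k|\nabla u|^2$ on $\partial M$, where $\mathbf n$ is the outer normal.

Let $\delta=\frac12\min(1,\sqrt\theta)$. By truncating the distance to the boundary at a scale comparable to $\delta$, we find a smooth function $\psi$ with
\[
0\le\psi\le C\delta,\qquad|\nabla\psi|\le C,\qquad|\Delta\psi|\le C/\delta,\qquad\partial_{\mathbf n}\psi\le-2k .
\]
The function $w=e^\psi|\nabla u|^2$ satisfies $\partial_{\mathbf n}w\le0$. By Young's inequality and $|\nabla^2u|^2\ge(\Delta u)^2/d$,
\[
\Big(\frac12\Delta-\partial_r\Big)w\ge\frac{1-\delta}d(\Delta u)^2-Lw,\qquad L=C/\delta .
\]
Green's formula and Jensen's inequality now give, for $0<r<\theta$,
\[
\frac{\mathrm d}{\mathrm dr}\big(e^{-Lr}\,\T_{\theta-r}w_r\big)\le-e^{-L\theta}\,\frac{1-\delta}d(\Delta u_\theta)^2 .
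\]
Integrating in $r$ proves the lemma with the factor $e^{L\theta+\|\psi\|_\infty}/(1-\delta)\le e^{C(\theta+\sqrt\theta)}$. If the boundary is empty or convex, the same computation applies with $\psi=0$, $\delta=0$ and $L=K$. \qed

\subsection{Proof of Lemma~\ref{lem:paths}}

Set $\rho^\eps=\T_\eps\rho$. By lower semicontinuity, Lemma~\ref{lem:reg} and \eqref{eq:stam}, the quantities $\EE_\sigma(\rho^\eps)$, $\F(\rho^\eps)$ and $H(\rho^\eps_r)$ converge in $[0,\infty]$ to their values at $\rho$ as $\eps\to0$.

Suppose that $\EE_{\sigma}(\rho)<\infty$ for at least one $\sigma$; otherwise \eqref{eq:id} is trivial. By \eqref{eq:defE}, for every eigenfunction $f$ the map $r\mapsto\int f\D\rho_r$ is in $H^1(J)$, with norm bounded by a multiple of $\|f\|_{C^2}$. Expanding in eigenfunctions shows that $\rho^\eps$ has a positive density in $H^1(J;C^j(M))$ for every $j$, which satisfies the Neumann condition. Solve
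\[
-\Div(\rho^\eps\nabla\phi)=\partial_r\rho^\eps,\qquad\partial_{\mathbf n}\phi=0 .
\]
Then $\nabla\phi\in L^2(J;C^j)$ for every $j$. We integrate by parts in \eqref{eq:defE} and use that $\mathcal D$ is dense in $H^1(M)$. For every $\sigma$ this gives
\[
\EE_\sigma(\rho^\eps)=\frac12\int_J\!\int|b_\sigma|^2\D\rho^\eps_r\D r,\qquad b_\sigma:=\nabla\phi+\frac\sigma2\nabla\log\rho^\eps .
\]
Moreover $\frac{\mathrm d}{\mathrm dr}H(\rho^\eps_r)=\int\nabla\phi\cdot\nabla\log\rho^\eps_r\D\rho^\eps_r$. Expanding the square proves \eqref{eq:id} for $\rho^\eps$, and letting $\eps\to0$ proves point 1.

For point 2, let $Q$ have marginals $\rho_r$, and let $f$ be a test function. Set
\[
Y:=f_t(X_t)-f_s(X_s)-\int_J\Big(\partial_rf+\frac\nu2\Delta f+\frac12|\nabla f|^2\Big)(r,X_r)\D r .
\]
If $\nu=0$, then $Y\le\frac12\int_J|\dot X_r|^2\D r$ by Young's inequality. If $\nu>0$, then $e^{Y/\nu}$ has mean $1$ under $R^\nu_{\rho_s}$ by It\^o's formula, and the Donsker--Varadhan formula applies. In both cases $\E_QY\le\CC_\nu(Q)$, so $\EE_\nu(\rho)\le\CC_\nu(Q)$.

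Conversely, assume $\EE_\nu(\rho)<\infty$. The drift $b_\nu$ is smooth in space and tangent to the boundary. Let $Q^\eps$ be the law of the reflected diffusion with generator $\frac\nu2\Delta+b_\nu\cdot\nabla$ started from $\rho^\eps_s$, or of the flow of $b_0$ if $\nu=0$. Its marginals are $\rho^\eps_r$, by uniqueness for the linear Fokker--Planck or transport equation. By Girsanov's theorem, or directly if $\nu=0$, we have $\CC_\nu(Q^\eps)=\EE_\nu(\rho^\eps)$.

The functional $\CC_\nu$ has narrowly compact sublevel sets. For $\nu=0$ this follows from Ascoli's theorem, and for $\nu>0$ from the continuity of $\mu\mapsto R^\nu_\mu$ and the joint lower semicontinuity of the entropy. Any cluster point $Q$ of $(Q^\eps)$ therefore has marginals $\rho_r$ and satisfies $\CC_\nu(Q)\le\EE_\nu(\rho)$. Finally, the set of pairs $(\rho,Q)$ such that $Q$ realizes $\rho$ is Borel and has compact sections, so it admits a Borel selection. \qed

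\begin{thebibliography}{99}

\bibitem{ADPZ} S. Adams, N. Dirr, M. A. Peletier and J. Zimmer. From a large-deviations principle to the Wasserstein gradient flow: a new micro-macro passage. \emph{Comm. Math. Phys.} 307 (2011).

\bibitem{AF} L. Ambrosio and A. Figalli. Geodesics in the space of measure-preserving maps and plans. \emph{Arch. Ration. Mech. Anal.} 194 (2009).

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, 2008.

\bibitem{ACLZ} M. Arnaudon, A. B. Cruzeiro, C. L\'eonard and J.-C. Zambrini. An entropic interpolation problem for incompressible viscous fluids. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).

\bibitem{BL} D. Bakry and M. Ledoux. A logarithmic Sobolev form of the Li--Yau parabolic inequality. \emph{Rev. Mat. Iberoam.} 22 (2006).

\bibitem{Bar19} A. Baradat. Continuous dependence of the pressure field with respect to endpoints for ideal incompressible fluids. arXiv:1802.05963.

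\bibitem{Bar20} A. Baradat. On the existence of a scalar pressure field in the Br\"odinger problem. arXiv:1803.06299.

\bibitem{BM} A. Baradat and L. Monsaingeon. Small noise limit and convexity for generalized incompressible flows, Schr\"odinger problems, and optimal transport. \emph{Arch. Ration. Mech. Anal.} 235 (2020). Statement numbers refer to arXiv:1810.12036.

\bibitem{BCN} J.-D. Benamou, G. Carlier and L. Nenna. Generalized incompressible flows, multi-marginal transport and Sinkhorn algorithm. arXiv:1710.08234.

\bibitem{BFS} M. Bernot, A. Figalli and F. Santambrogio. Generalized solutions for the Euler equations in one and two dimensions. \emph{J. Math. Pures Appl.} 91 (2009).

\bibitem{Bre89} Y. Brenier. The least action principle and the related concept of generalized flows for incompressible perfect fluids. \emph{J. Amer. Math. Soc.} 2 (1989).

\bibitem{Bre99} Y. Brenier. Minimal geodesics on groups of volume-preserving maps and generalized solutions of the Euler equations. \emph{Comm. Pure Appl. Math.} 52 (1999).

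\bibitem{Bre13} Y. Brenier. Remarks on the minimizing geodesic problem in inviscid incompressible fluid mechanics. \emph{Calc. Var. Partial Differential Equations} 47 (2013).

\bibitem{Car} E. A. Carlen. Conservative diffusions. \emph{Comm. Math. Phys.} 94 (1984).

\bibitem{CPT} G. Carlier, P. Pegon and L. Tamanini. Convergence rate of general entropic optimal transport costs. arXiv:2206.03347.

\bibitem{CaL} P. Cattiaux and C. L\'eonard. Minimization of the Kullback information of diffusion processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 30 (1994).

\bibitem{CL} L.-P. Chaintron and D. Lacker. Geodesic convexity and strengthened functional inequalities in submanifolds of Wasserstein space. arXiv:2508.13698.

\bibitem{CP} L.-P. Chaintron and M. Picco. A Dacorogna--Moser construction of transport maps on $\R^d$ with application to geodesics on the space of couplings. arXiv:2607.23241.

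\bibitem{CT} G. Conforti and L. Tamanini. A formula for the time derivative of the entropic cost and applications. arXiv:1912.10555.

\bibitem{Dav} E. B. Davies. \emph{Heat kernels and spectral theory}. Cambridge University Press, 1989.

\bibitem{DG} D. A. Dawson and J. G\"artner. Large deviations from the McKean--Vlasov limit for weakly interacting diffusions. \emph{Stochastics} 20 (1987).

\bibitem{EMR} M. Erbar, J. Maas and D. R. M. Renger. From large deviations to Wasserstein gradient flows in multiple dimensions. \emph{Electron. Commun. Probab.} 20 (2015).

\bibitem{Fol} H. F\"ollmer. Time reversal on Wiener space. In \emph{Stochastic processes, mathematics and physics}, Lecture Notes in Math. 1158, Springer, 1986.

\bibitem{GH} D. Garc\'ia-Zelada and B. Huguet. Brenier--Schr\"odinger problem on compact manifolds with boundary. arXiv:2102.07410.

\bibitem{Lav} H. Lavenant. Time-convexity of the entropy in the multiphasic formulation of the incompressible Euler equation. arXiv:1701.06391.

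\bibitem{Leo} C. L\'eonard. From the Schr\"odinger problem to the Monge--Kantorovich problem. \emph{J. Funct. Anal.} 262 (2012).

\bibitem{LY} P. Li and S.-T. Yau. On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.} 156 (1986).

\bibitem{MTV} L. Monsaingeon, L. Tamanini and D. Vorotnikov. The dynamical Schr\"odinger problem in abstract metric spaces. arXiv:2012.12005.

\bibitem{NPPT} L. Nenna, B. Pass, P. Pegon and L. Tocquec. First-order $\Gamma$-expansion for entropic optimal transport with non-degenerate costs. arXiv:2610.10257.

\bibitem{NP} L. Nenna and P. Pegon. Convergence rate of entropy-regularized multi-marginal optimal transport costs. arXiv:2307.03023.

\bibitem{RS} T. Rajala and K.-T. Sturm. Non-branching geodesics and optimal maps in strong $CD(K,\infty)$-spaces. \emph{Calc. Var. Partial Differential Equations} 50 (2014).

\bibitem{Sta} A. J. Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Information and Control} 2 (1959).

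\bibitem{Wan} F.-Y. Wang. \emph{Analysis for diffusion processes on Riemannian manifolds}. World Scientific, 2014.

\end{thebibliography}

\end{document}
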